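\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{hyp}[theo]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Ce}{\mathcal{C}}
\newcommand{\Zs}{\mathcal{Z}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Adaptive Biasing Potential methods without a reaction coordinate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adaptive biasing methods sample a metastable Gibbs measure by flattening its free energy along a reaction coordinate, which the user must supply and which must have very few components. We study when this input can be dispensed with. We build a bias from Gaussian kernels in the full configuration space, by an adaptive exploration at decreasing scales, and we prove that it removes the metastability. The cost is exponential only in the number of soft modes of the potential, whose directions are unknown and may depend on the configuration. When this number is bounded, the cost is polynomial in the dimension and in the inverse temperature.

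We also prove matching lower bounds for all algorithms. If a potential on $\R^d$ has curvature at least $-L$ along a linear reaction coordinate and at least $\rho$ across it, the price of not knowing this coordinate is $\exp(\Theta(Ld/\rho))$. Applications are given to mean-field spin systems and to the metastable stochastic Allen--Cahn equation.
\end{abstract}

\maketitle

\section{Introduction}

Many computations in molecular simulation, statistical physics and Bayesian inference come down to two tasks: drawing samples from a Gibbs measure $\mu(dx)\propto e^{-V(x)}dx$ on $\R^d$, and estimating averages $\mu(\varphi)$. The dimension $d$ is large, and the usual tool is the overdamped Langevin dynamics
\[
dX_t=-\nabla V(X_t)dt+\sqrt2\,dW_t .
\]
If $V$ has several wells, this process is metastable. The time it needs to visit them grows exponentially with the height of the barriers.

Adaptive biasing methods attack this problem by importance sampling. One chooses a reaction coordinate $\xi$ with a small number $m$ of components, and replaces $V$ with $V-B\circ\xi$. The function $B$ is learnt during the simulation, and averages are corrected with the weights $e^{-B\circ\xi}$. Examples include metadynamics~\cite{LP} and the adaptive biasing force~\cite{DP}; see~\cite{LRS10} for a review. In the Adaptive Biasing Potential method, $B$ comes from a kernel estimate of the law of $\xi$. Bena\"im and Br\'ehier~\cite{BB} proved its almost sure convergence and identified its asymptotic variance. Convergence rates for mean-field versions of such methods are given in~\cite{LRS08,LLM}. Lee, Santana-Gijzen and Weare~\cite{LSW} bound the cost of umbrella sampling when the conditional measures given $\xi$ mix rapidly. Their bound is polynomial in the regularity parameters and exponential in the dimension of $\xi$.

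In all these results $\xi$ is given, whereas finding it is a central difficulty in practice. Algorithms have been proposed to learn it~\cite{BGLS}, or to allow for more components~\cite{ELM,SYKD}. We know of no complexity guarantee for a biasing method which has to find the reaction coordinate. Without such a coordinate, the general bounds for smooth multimodal targets are exponential either in the size of the non-convex region~\cite{Ma} or in $d$, and the latter dependence is optimal in the worst case~\cite{HZ}.

The aim of this article is to construct an efficient bias without a reaction coordinate, and to determine what this costs. Throughout, $c$ and $C$ denote positive universal constants, and $\preceq$ is the order on symmetric matrices.

\subsection{Main results in a simplified framework}

Let $V$ be of class $\mathcal C^2$, with $-LI\preceq\nabla^2V\preceq\Lambda I$ and $0<L\le\Lambda$. Let $h_1(x),\dots,h_d(x)$ be the eigenvalues of $\nabla^2V(x)$, and let $D\ge1$ be such that
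\begin{equation}\label{eq:D}
\sum_{k=1}^d\frac{2L}{2L+h_k(x)}\le D\qquad\text{for all }x\in\R^d .
\end{equation}
An eigenvalue of order $L$ contributes a term of order $1$, and a much larger one contributes little. We therefore call $D$ the number of \emph{soft modes}. The value $D=2d$ is always admissible. Nothing is assumed on the eigenvectors.

\begin{theo}\label{th:simple}
Let $\varepsilon\in(0,\frac12)$, and let $R_0$ satisfy $\mu(|x|>R_0)\le c\,\varepsilon^2$. There is a randomized algorithm which, given $L,\Lambda,D,R_0,\varepsilon$, evaluates $V$ and $\nabla V$ at no more than
\[
\Bigl(2+\frac{LR_0^2}{D}\Bigr)^{CD}\Bigl(\frac{d\Lambda}{L}\log\frac2\varepsilon\Bigr)^{C}
\]
points, and returns a point whose law is within $\varepsilon$ of $\mu$ in total variation.
\end{theo}

For $V=\beta U$, the number $D$ does not depend on the inverse temperature $\beta$. The cost is then polynomial in $\beta$, with an exponent of order $D$ instead of $d$.

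The second result concerns potentials which do have a good reaction coordinate, hidden from the user. Let $1\le m<d$. Let $\mathcal V$ be the set of smooth potentials such that $\int|x|^2d\mu\le R_0^2$ and, for some orthogonal projection $P$ of rank $m$,
\begin{equation}\label{eq:hidden}
\rho(I-P)-LP\preceq\nabla^2V(x)\preceq14\rho I\qquad\text{for all }x\in\R^d .
\end{equation}
The conditional measures given $Px$ are then strongly log-concave. Let $Q$ be the least number of evaluations of $(V,\nabla V)$ with which a randomized algorithm can sample $\mu$ within $\frac14$ in total variation, for every $V\in\mathcal V$. Let $Q_{\rm known}$ be the same number when the algorithm is told $P$.

\begin{theo}\label{th:sharp}
Assume that $2L\le\rho\le dL$ and $LR_0^2\ge C_0d$, where $C_0$ is a large enough universal constant. Then, up to universal multiplicative constants,
\[
\log Q_{\rm known}\asymp m\log\frac{LR_0^2}{m},\qquad
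\log Q\asymp m\log\frac{LR_0^2}{m}+\frac{Ld}{\rho}.
\]
\end{theo}

Suppose that $m$ is fixed and $LR_0^2$ is polynomial in $d$. Then the reaction coordinate can be dispensed with at polynomial cost if and only if $\rho/L\gtrsim d/\log d$. If $\rho/L$ is bounded, every algorithm needs exponentially many evaluations, even for $m=1$. Taking $\rho=dL$, so that $D=2m+2$ is admissible, also shows that the exponent in Theorem~\ref{th:simple} has the optimal order.

\subsection{General framework}

The upper bounds come from a result on an arbitrary state space, with a map $\xi$ taking values in $\R^n$ for an arbitrary $n$. The only operation used is to sample $\mu$ under a harmonic restraint on $\xi$. We compute a bias for which the biased dynamics has a polynomial relaxation time and the weights are controlled. The number of operations does not depend on $n$.

The proof has two ingredients. First, the metastable states lie near the almost critical points of the regularized free energy. Second, all these points can be found by adding noise to the centre of the restraint, letting the system relax, and repeating at smaller and smaller scales. Only the soft modes respond to the noise, so passing from one scale to the next costs $e^{O(D)}$.

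Several ideas are borrowed. Restrained measures come from umbrella sampling~\cite{TV} and underlie the proximal sampler~\cite{LST}. Heating the centre of the restraint is the principle of temperature accelerated dynamics~\cite{MV}. Iterated coverings under a trace condition are used to bound the dimension of attractors~\cite{Te}, and measures whose gradients form a small set are studied in~\cite{El}. Chaining overlapping measures is a standard decomposition argument~\cite{MR}. Lower bounds obtained by hiding a mode appear in~\cite{GLR,HZ}. The closest algorithmic result we know is~\cite{KLR}, for Ising models with few large eigenvalues. There the relevant subspace is fixed and is read from the interaction matrix.

These are complexity results, and the universal constants are far too large for direct use. The bias is built from kernels as in~\cite{BB}, but by a different update rule. When $D$ is of order $d$, nothing is gained over the worst-case bounds.

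\subsection{Organization of the paper}

Section~\ref{sec:framework} introduces the framework and the examples. The bias is constructed in Section~\ref{sec:construction}. Section~\ref{sec:results} states the main result, Theorem~\ref{th:main}, and derives its consequences. Section~\ref{sec:proof} contains its proof. The lower bounds are proved in Section~\ref{sec:lower}, and the Allen--Cahn equation is treated in Section~\ref{sec:SPDE}. The appendix converts the operation count into evaluations of $V$ and $\nabla V$.

\section{Framework}\label{sec:framework}

\subsection{Windows and abstract notation}

Let $\mu$ be a probability distribution on a measurable space $\St$, and let $\xi:\St\to\R^n$ be measurable. For $z,\zeta\in\R^n$, set
\[
K(z,\zeta)=e^{-|z-\zeta|^2/2},\qquad F(z)=\int K(z,\xi)\,d\mu,\qquad
\mu_z(dx)=\frac{K(z,\xi(x))}{F(z)}\,\mu(dx).
\]
The width of the kernel is tuned by rescaling $\xi$. We call $\mu_z$ the \emph{window} centred at $z$; in particular $\mu_0$ is the window centred at the origin. A \emph{window sample} is an independent draw from $\mu_z$, for a $z$ of our choice. This is our unit of cost.

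Let $b(z)$ and $\Sigma(z)$ be the mean and the covariance matrix of $\xi$ under $\mu_z$.

\begin{hyp}\label{ass}
There are $\lambda\ge2$ and $D\ge1$ such that $\Sigma(z)\preceq\lambda I$ and $\tr\Sigma(z)\le D$ for all $z\in\R^n$.
\end{hyp}

The letter $G$ always denotes a standard Gaussian vector in $\R^n$, independent of what has been drawn before. If $X\sim\mu$ and $U=\xi(X)+G$, then $U$ has density $(2\pi)^{-n/2}F$, and the law of $X$ given $U$ is $\mu_U$.

\subsection{Examples}

\subsubsection{Semi-convex potentials}\label{sec:ex1}

In the simplified framework, take $\xi(x)=\sqrt{2L}\,x$. The potential of every window has Hessian $\nabla^2V+2LI\succeq LI$, so windows are not metastable. The Brascamp--Lieb inequality~\cite{BL} states that if $\pi\propto e^{-W}$ and $\nabla^2W\succ0$, then $\Var_\pi(g)\le\pi\bigl(\nabla g\cdot(\nabla^2W)^{-1}\nabla g\bigr)$. Hence the windows satisfy a Poincar\'e inequality with constant $1/L$, and
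\[
\Sigma(z)\preceq\int2L\,(\nabla^2V+2LI)^{-1}d\mu_z .
\]
Assumption~\ref{ass} thus holds with $\lambda=2$ and with $D$ as in~\eqref{eq:D}. Under~\eqref{eq:hidden}, with $\rho\ge2L$, one may take $D=2m+2Ld/\rho$, and moreover
\begin{equation}\label{eq:cone}
\Sigma(z)\preceq2P+\tfrac12(I-P)\qquad\text{for all }z .
\end{equation}

\subsubsection{Many collective variables}

Assumption~\ref{ass} only involves the law of $\xi$. One may therefore take $\xi(x)=\sqrt{2L}(x_1,\dots,x_n)$ and apply the previous computation to the free energy of these $n$ coordinates, in place of $V$. If its Hessian is bounded below by $-LI$, then $D$ counts the soft modes of this free energy. It may be much smaller than $n$.

\subsubsection{Mean-field spin systems}\label{sec:ex3}

Let $\St=\{1,\dots,q\}^d$ and
\begin{equation}\label{eq:spin}
\mu(x)\propto\exp\Bigl(\frac1{2d}\sum_{i,j=1}^dW_{ij}(x_i,x_j)+\sum_{i=1}^dH_i(x_i)\Bigr).
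\end{equation}
The fields $H_i$ are arbitrary. The $dq\times dq$ matrix $\bigl(W_{ij}(a,a')\bigr)$ is positive semi-definite, with diagonal entries at most $J$, where $J\ge2$. Write $W_{ij}(a,a')=\phi_i(a)\cdot\phi_j(a')$ with $\phi_i(a)\in\R^{dq}$, and set $\xi(x)=d^{-1/2}\sum_i\phi_i(x_i)$. Then $\mu_z(x)\propto\exp\bigl(z\cdot\xi(x)+\sum_iH_i(x_i)\bigr)$ is a product measure. Since $|\phi_i|^2\le J$, we get $\tr\Sigma(z)\le J$. Assumption~\ref{ass} holds with $\lambda=D=J$.

\subsection{The Free Energy function}

The regularized free energy is $A=-\log F$. Up to an additive constant, it is the analogue of the limit bias $A_\infty$ of~\cite{BB}. The function $\Phi(z)=|z|^2/2-A(z)$ is a log-Laplace transform, with $\nabla\Phi=b$ and $\nabla^2\Phi=\Sigma$. Therefore $b$ is monotone,
\[
\nabla A(z)=z-b(z),
\]
and $\nabla A$ is $(\lambda-1)$-Lipschitz. A second order difference of $\Phi$ gives
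\begin{equation}\label{eq:overlap}
\int\Bigl(\frac{d\mu_{z+v}}{d\mu_z}\Bigr)^2d\mu_z=e^{\Phi(z+2v)-2\Phi(z+v)+\Phi(z)}\le e^{\lambda|v|^2}.
\end{equation}

Set $r_0=9\sqrt{\lambda D}$, and fix a radius $R\ge2r_0$. We consider the sets of almost critical points
\[
\Gamma_0=\{z:|z|\le R,\ |\nabla A(z)|\le r_0\},\qquad
\Gamma(r)=\{z:|z|\le R+r,\ |\nabla A(z)|\le r\}.
\]
The mass of the almost critical points which lie outside the ball is
\[
\eta=\mu\bigl(|\xi|>R,\ |\nabla A(\xi)|\le r_0\bigr)\le\mu(|\xi|>R).
\]
Finally, let $N$ be the supremum, over $r\ge r_0$, of the cardinalities of subsets of $\Gamma(r)$ with mutual distances larger than $10r$.

\begin{propo}\label{propo:N}
One has $N\le\overline N:=(1+R/r_0)^{200\lambda D}$. If~\eqref{eq:cone} holds with $P$ of rank $m$, then also $N\le(2+R/r_0)^m$.
\end{propo}

The proof is given in Section~\ref{sec:proofN}. The construction below uses $\overline N$, but requires no knowledge of $N$ or $P$.

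\section{Construction of the bias}\label{sec:construction}

Let $\delta\in(0,\frac12)$ be the allowed probability of failure. Set $r_\ell=2^\ell r_0$, and let $\ell_*\ge1$ be the first index such that $r_{\ell_*}\ge R$. Define
\[
p=\tfrac14e^{-12800\lambda^3D},\qquad
k=\Bigl\lceil\frac1p\log\frac{3\ell_*\overline N}{\delta}\Bigr\rceil,\qquad
k_1=\Bigl\lceil3\log\frac{6\ell_*\overline Nk}{\delta}\Bigr\rceil .
\]

\subsection{Exploration}

We estimate means by the majority rule of~\cite{NY}. To compute $\hat b(z)$, draw $k_1$ samples from $\mu_z$. Among the $k_1$ values of $\xi$, return one which is within $2r_0/3$ of more than half of them, or any value if there is none. Each call uses fresh samples.

Start from $\Ce_{\ell_*}=\{0\}$. For $\ell=\ell_*-1,\dots,0$, build the set of centres $\Ce_\ell$ as follows, with $r=r_\ell$. For each $\gamma\in\Ce_{\ell+1}$, repeat $k$ times: compute the candidate
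\[
y=\hat b\Bigl(\gamma+\frac{r}{\sqrt{2\lambda D}}\,G\Bigr),
\]
and add it to $\Ce_\ell$ if it passes three successive tests:
\begin{itemize}
\item[(a)] $|y|\le R+3r$;
\item[(b)] $|y-\hat b(y)|\le(3\lambda-1)r$;
\item[(c)] $y$ is at distance larger than $30\lambda r$ from all the points already in $\Ce_\ell$.
\end{itemize}
Test (c) plays the role of the flat histogram principle: a region which has already been visited receives no further effort. We write $\Ce=\Ce_0$.

\subsection{Weights}

Join each centre to the origin by a chain of windows. Let $T=\lceil3R\sqrt\lambda\rceil$, and let $\Zs$ be the family of the points
\[
z_{\gamma,j}=j\gamma/T,\qquad\gamma\in\Ce,\quad0\le j\le T,
\]
counted with multiplicity. Since $|\gamma|\le R+3r_0\le3R$, consecutive points of a chain are at distance at most $\lambda^{-1/2}$.

For consecutive points $z,z'$, the ratio $F(z')/F(z)$ is the mean of $K(z',\xi)/K(z,\xi)$ under $\mu_z$. Estimate it by an average over $100T$ samples. Multiplying along the chains gives estimates of $F(z)/F(0)$ for all $z\in\Zs$. Let $\hat F(z)$ be the median of $k_2=\lceil5\log(3|\Zs|/\delta)\rceil$ independent copies of this estimate. The bias is
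\begin{equation}\label{eq:bias}
B(\zeta)=\log\Bigl(1+\sum_{z\in\Zs}a_zK(z,\zeta)\Bigr),\qquad
a_z=\frac{\Theta\sum_{\gamma\in\Ce}\hat F(\gamma)}{\hat F(z)},\qquad
\Theta=e^{(40\lambda r_0)^2/2}.
\end{equation}
Note that $\Theta=e^{64800\lambda^3D}$.

\subsection{The biased dynamics}

The biased measure is $\nu=w\,e^{B\circ\xi}\mu$, where $w$ is the normalizing constant. Equivalently,
\begin{equation}\label{eq:mixture}
\nu=w\Bigl(\mu+\sum_{z\in\Zs}\omega_z\mu_z\Bigr),\qquad\omega_z=a_zF(z).
\end{equation}
Thus $w$ is the share of the target in the biased measure. We set $w_0=(7\Theta|\Ce||\Zs|)^{-1}$.

The following Markov kernel $\Pi$ uses one window sample per step. Given $x$, first choose a centre $Z$. With probability $e^{-B(\xi(x))}$ take $Z=\xi(x)+G$, and with probability $a_zK(z,\xi(x))e^{-B(\xi(x))}$ take $Z=z\in\Zs$. Then draw the new state from $\mu_Z$.

If $x\sim\nu$, its law given $Z$ is $\mu_Z$. Hence $\Pi$ is a two-block Gibbs sampler, and is reversible with respect to $\nu$. Its Dirichlet form is $\Di(g)=\E\Var_{\mu_Z}(g)$, that is,
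\[
\Di(g)=w\Bigl(\Di_0(g)+\sum_{z\in\Zs}\omega_z\Var_{\mu_z}(g)\Bigr),\qquad
\Di_0(g)=\E\Var_{\mu_U}(g),
\]
where $U=\xi(X)+G$ and $X\sim\mu$. The initial distribution will be $\nu_{\rm in}=|\Zs|^{-1}\sum_{z\in\Zs}\mu_z$.

\section{Convergence results}\label{sec:results}

Assumption~\ref{ass} is in force in this section and in the next one.

\subsection{Efficiency of the bias}

\begin{theo}\label{th:main}
Assume that $\eta\le\frac14$. With probability at least $1-\delta$, the construction of Section~\ref{sec:construction} uses at most $e^{C\lambda^3D}NR^2\log^2(R/\delta)$ window samples, and the following properties hold.
\begin{itemize}
\item[(i)] One has $w\ge w_0\ge e^{-C\lambda^3D}N^{-2}R^{-1}$ and $\nu_{\rm in}\le21\,\nu$.
\item[(ii)] For every bounded measurable function $g$,
\begin{equation}\label{eq:poincare}
\Var_\nu(g)\le800\lambda R^2\,\Di(g)+2w\eta\,\osc(g)^2,\qquad\text{where }\osc(g)=\sup g-\inf g .
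\end{equation}
\end{itemize}
\end{theo}

When $\eta=0$, the relaxation time of the biased chain is thus at most $800\lambda R^2$, whatever the barriers of $\mu$. The proof is given in Section~\ref{sec:proof}.

\subsection{Consequences of Theorem~\ref{th:main}}

\begin{cor}\label{cor:sampling}
Let $\varepsilon\in(0,\frac12)$ and assume that $\eta\le10^{-4}\varepsilon^2$. There is a procedure whose output is within $\varepsilon$ of $\mu$ in total variation and which, with probability at least $1-\varepsilon/4$, uses at most
\[
e^{C\lambda^3D}N^2R^3\log^2(R/\varepsilon)
\]
window samples. The error bound remains valid if the procedure is interrupted when it exceeds this number, or any larger one.
\end{cor}

\begin{proof}
Construct the bias with $\delta=\varepsilon/4$, and work on the event of Theorem~\ref{th:main}. Let $\tau=800\lambda R^2$ and $t=\lceil\tau\log(10^4/(w_0\varepsilon^2))\rceil$. A trial consists of running the chain $\Pi$ for $t$ steps from $\nu_{\rm in}$, and accepting the final state $x$ with probability $e^{-B(\xi(x))}$. Perform at most $\lceil2w_0^{-1}\log(4/\varepsilon)\rceil$ independent trials, and return the first accepted state.

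Let $f_j$ be the density with respect to $\nu$ of the state after $j$ steps. By reversibility $f_{j+1}=\Pi f_j$, so $0\le f_j\le21$. Since $\Pi$ is the composition of two conditional expectations,
\[
\Var_\nu(f_{j+1})\le\Var\bigl(\mu_Z(f_j)\bigr)=\Var_\nu(f_j)-\Di(f_j).
\]
Together with~\eqref{eq:poincare}, this gives $\Var_\nu(f_t)\le441(e^{-t/\tau}+2w\eta)$. As $w\mu\le\nu$,
\[
\mu(|f_t-1|)^2\le w^{-1}\Var_\nu(f_t)\le441\cdot3\cdot10^{-4}\varepsilon^2\le\varepsilon^2/4 .
\]
An accepted state has law $f_t\,\mu/\mu(f_t)$, whose total variation distance to $\mu$ is at most $\mu(|f_t-1|)\le\varepsilon/2$. A trial succeeds with probability $w\mu(f_t)\ge w_0/2$, so all the trials fail with probability at most $\varepsilon/4$. The total error is at most $\varepsilon/4+\varepsilon/2+\varepsilon/4$. The cost follows from Theorem~\ref{th:main}(i) and from $\log N\le200\lambda D\log(1+R)$.
\end{proof}

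The next result is a non-asymptotic bound for the weighted time averages used in~\cite{BB}.

\begin{cor}\label{cor:mse}
Let $\mu\propto e^{-V}dx$ on $\R^d$, with $V$ and $\xi$ smooth, and let $\eta=0$. Assume that $\Var_{\mu_z}(g)\le C_P\,\mu_z(|\nabla g|^2)$ for all $z$ and all smooth $g$. On the event of Theorem~\ref{th:main}, $\nu$ satisfies a Poincar\'e inequality with constant $800\lambda R^2C_P$. Moreover, let
\[
dX_t=-\nabla(V-B\circ\xi)(X_t)dt+\sqrt2\,dW_t,\qquad X_0\sim\nu_{\rm in}.
\]
Then, given $B$, for every bounded measurable $\varphi$ and every $t>0$,
\[
\E\Biggl|\frac{\int_0^te^{-B(\xi(X_s))}\varphi(X_s)ds}{\int_0^te^{-B(\xi(X_s))}ds}-\mu(\varphi)\Biggr|^2\le\frac{C\lambda R^2C_P}{w\,t}\,\osc(\varphi)^2 .
\]
\end{cor}

\begin{proof}
Since $\nu=\E\mu_Z$, we have $\Di(g)\le C_P\,\nu(|\nabla g|^2)$. The Poincar\'e inequality, with constant $C_\nu=800\lambda R^2C_P$, follows from~\eqref{eq:poincare}.

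As $\nu_{\rm in}\le21\nu$, it suffices to treat the stationary process. We may also assume that $\mu(\varphi)=0$. For bounded $\psi$, let $I(\psi)=(wt)^{-1}\int_0^te^{-B(\xi(X_s))}\psi(X_s)ds$. Then $\E I(\psi)=\mu(\psi)$. Correlations decay like $e^{-s/C_\nu}$ and $B\ge0$, so
\[
\Var I(\psi)\le\frac{2C_\nu}{t}\,\frac{\nu(e^{-2B\circ\xi}\psi^2)}{w^2}\le\frac{2C_\nu\|\psi\|_\infty^2}{wt}.
\]
We conclude with the inequality $|I(\varphi)/I(1)|\le|I(\varphi)|+\|\varphi\|_\infty|I(1)-1|$.
\end{proof}

\subsection{Applications to the examples of Section~\ref{sec:framework}}

\subsubsection{Proof of Theorem~\ref{th:simple}}

Apply Corollary~\ref{cor:sampling}, with accuracy $\varepsilon/3$, to the example of Section~\ref{sec:ex1}, with $R=\max(\sqrt{2L}R_0,2r_0)$. By Proposition~\ref{propo:N}, the number of window samples is at most $(2+LR_0^2/D)^{CD}\log^2(2/\varepsilon)$. Lemma~\ref{lem:cost} converts it into a number of evaluations. The powers of $R$ which appear there are absorbed in the factor $(2+LR_0^2/D)^{CD}$. \qed

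\subsubsection{Proof of the upper bounds in Theorem~\ref{th:sharp}}

By Markov's inequality, Corollary~\ref{cor:sampling} applies with accuracy $\frac1{12}$ and $R=C\sqrt LR_0$. If $P$ is unknown, take $\xi=\sqrt{2L}\,x$ and $D=2m+2Ld/\rho$. By~\eqref{eq:cone} and Proposition~\ref{propo:N}, $N\le(LR_0^2/m)^{Cm}$. If $P$ is known, take $\xi=\sqrt{2L}\,Px$. The windows are again $L$-strongly log-concave, Assumption~\ref{ass} holds with $\lambda=2$ and $D=2m$, and $\overline N\le(LR_0^2/m)^{Cm}$.

In both cases the remaining factors, including those of Lemma~\ref{lem:cost}, are polynomial in $LR_0^2$, because $\rho/L\le d\le LR_0^2$. Finally, $\log(LR_0^2)\le m\log(LR_0^2/m)$ since $LR_0^2\ge C_0m$. \qed

\subsubsection{Mean-field spin systems}

\begin{cor}
For $d\ge2$, the measure~\eqref{eq:spin} can be sampled within $\varepsilon$ in total variation with $e^{CJ^4}d^{CJ^2}\log^2(2/\varepsilon)$ draws from explicit product measures.
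\end{cor}

\begin{proof}
Since $|\xi|\le\sqrt{Jd}$, we have $\eta=0$ for $R=\max(\sqrt{Jd},2r_0)$. Apply Corollary~\ref{cor:sampling} and Proposition~\ref{propo:N} with $\lambda=D=J$.
\end{proof}

The exponent depends neither on $q$ nor on the rank of the interaction. For instance, the mean-field Potts model, $W_{ij}(a,a')=J\one_{a=a'}$, has its phase transition in zero field at $J\sim2\log q$~\cite{EW}. At such couplings, and with arbitrary fields, the exponent of $d$ is $O(\log^2q)$. A grid on the colour frequencies would give an exponent of order $q$.

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\subsection{Response of a window to noise}

The following lemma is the reason why the cost depends on $D$ and not on $n$.

\begin{lemma}\label{lem:noise}
For all $z\in\R^n$ and $\sigma>0$,
\begin{equation}\label{eq:noise}
\E|b(z+\sigma G)-b(z)|^2\le\lambda D\sigma^2 .
\end{equation}
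Moreover, for all $z,\gamma\in\R^n$ and $r>0$, with $\sigma=r/\sqrt{2\lambda D}$,
\begin{equation}\label{eq:hit}
\PP\bigl(|b(\gamma+\sigma G)-b(z)|\le r\bigr)\ge\frac14\exp\Bigl(-\frac{2\lambda D|z-\gamma|^2}{r^2}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $b(z+v)-b(z)=Sv$, where $S=\int_0^1\Sigma(z+sv)ds$ satisfies $0\preceq S\preceq\lambda I$. Hence
\[
|b(z+v)-b(z)|^2\le\lambda\,v\cdot\bigl(b(z+v)-b(z)\bigr).
\]
Take $v=\sigma G$. By Gaussian integration by parts, the right-hand side has mean $\lambda\sigma^2\,\E\tr\Sigma(z+\sigma G)$. This proves~\eqref{eq:noise}.

Let $O=\{u:|b(u)-b(z)|\le r\}$, and let $\pi_z$ and $\pi_\gamma$ be the laws of $z+\sigma G$ and $\gamma+\sigma G$. By~\eqref{eq:noise} and Markov's inequality, $\pi_z(O)\ge\frac12$. By the Cauchy--Schwarz inequality,
\[
\pi_z(O)^2\le\pi_\gamma(O)\int\Bigl(\frac{d\pi_z}{d\pi_\gamma}\Bigr)^2d\pi_\gamma=\pi_\gamma(O)\,e^{|z-\gamma|^2/\sigma^2}.
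\]
This is~\eqref{eq:hit}.
\end{proof}

\subsection{Localization near the almost critical points}

The next inequality says that there is no metastability away from the almost critical points of $A$. It plays the role of a Lyapunov condition in the approach of~\cite{BBCG} to Poincar\'e inequalities.

\begin{lemma}\label{lem:local}
For every bounded measurable function $g$,
\[
\mu(g^2)\le2\mu\bigl(g^2\one_{|\nabla A(\xi)|\le r_0}\bigr)+8\,\Di_0(g).
\]
\end{lemma}

\begin{proof}
Let $X\sim\mu$ and $U=\xi(X)+G$, and draw $X'$ from $\mu_U$. Given $U$, the variables $X$ and $X'$ are independent with law $\mu_U$. The pair $(X,X')$ is therefore exchangeable, and $\E(g(X)-g(X'))^2=2\Di_0(g)$.

Set $Y=\xi(X)$, $Y'=\xi(X')$ and $s=r_0/3=3\sqrt{\lambda D}$. Define the events
\[
E_1=\{|Y'-b(Y)|\le s\},\qquad E_2=\{|Y-b(Y')|\le s\}.
\]
Given $(X,U)$, the vector $Y'-b(U)$ is centred, with second moment at most $D$. By~\eqref{eq:noise} with $\sigma=1$, it follows that $\E[|Y'-b(Y)|^2\mid X]\le(1+\lambda)D\le s^2/6$. Thus $\PP(E_1^c\mid X)\le\frac16$. By exchangeability, $\PP(E_2^c\mid X')\le\frac16$.

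On $E_1\cap E_2$, the monotonicity of $b$ gives
\[
0\le\bigl(b(Y)-b(Y')\bigr)\cdot(Y-Y')\le-|Y-Y'|^2+2s|Y-Y'|.
\]
Hence $|Y-Y'|\le2s$, and $|\nabla A(Y)|=|Y-b(Y)|\le3s=r_0$. Consequently
\[
\mu(g^2)\le\mu\bigl(g^2\one_{|\nabla A(\xi)|\le r_0}\bigr)+\E[g(X)^2\one_{E_1^c}]+\E[g(X)^2\one_{E_2^c}].
\]
The second term is at most $\mu(g^2)/6$. The third is at most
\[
2\E[g(X')^2\one_{E_2^c}]+2\E(g(X)-g(X'))^2\le\mu(g^2)/3+4\Di_0(g).
\]
Rearranging gives the result.
\end{proof}

Taking $g=1$ shows that $\mu(|\nabla A(\xi)|\le r_0)\ge\frac12$. If $\eta\le\frac14$, then
\begin{equation}\label{eq:quarter}
\mu(\xi\in\Gamma_0)\ge\tfrac14 .
\end{equation}

\subsection{Proof of Proposition~\ref{propo:N}}\label{sec:proofN}

Let $n(r)$ be the least number of closed balls of radius $4r$ needed to cover $\Gamma(r)$. Then $n(r)\le1$ for $r\ge R/3$.

Consider points $z_1,z_2,\dots$ of $\Gamma(r)$ which lie in a ball with centre $\gamma$ and radius $8r$, and whose mutual distances exceed $4r$. Let $\sigma=r/\sqrt{2\lambda D}$. The event $|b(\gamma+\sigma G)-b(z_i)|\le r$ implies $|b(\gamma+\sigma G)-z_i|\le2r$, so these events are disjoint. By~\eqref{eq:hit}, each has probability at least $\frac14e^{-128\lambda D}$. There are thus at most $4e^{128\lambda D}\le2^{200\lambda D}$ such points. The balls of radius $4r$ around a maximal family cover the part of $\Gamma(r)$ which lies in the ball.

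Since $\Gamma(r)\subset\Gamma(2r)$, we obtain $n(r)\le2^{200\lambda D}n(2r)$. For $r\ge r_0$, at most $\log_2(1+R/r_0)$ doublings are needed to reach $R/3$, hence $n(r)\le\overline N$. A ball of radius $4r$ cannot contain two points at distance larger than $10r$, so $N\le\overline N$.

Assume now~\eqref{eq:cone}. Let $z,z'\in\Gamma(r)$ and $v=z-z'$, and write $v_1=Pv$ and $v_2=v-v_1$. Then $\nabla A(z)-\nabla A(z')=(I-S)v$, where $0\preceq S\preceq2P+\frac12(I-P)$. The Cauchy--Schwarz inequality for $S$ gives $|v_2\cdot Sv_1|\le|v_1||v_2|$. Therefore
\[
2r|v_2|\ge v_2\cdot(I-S)v\ge\tfrac12|v_2|^2-|v_1||v_2|,
\]
and $|v_2|\le2|v_1|+4r$. In particular $|v_1|\le2r$ implies $|v|<10r$. Points of $\Gamma(r)$ at mutual distances larger than $10r$ thus have projections at mutual distances larger than $2r$. These projections lie in an $m$-dimensional ball of radius $R+r$. Comparing volumes, there are at most $(2+R/r)^m$ of them. \qed

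\subsection{Analysis of the construction}

\begin{lemma}\label{lem:construction}
Assume that $\eta\le\frac14$. With probability at least $1-\delta$, the following properties hold:
\begin{itemize}
\item[(1)] $1\le|\Ce_\ell|\le N$ for every $\ell$;
\item[(2)] every point of $\Gamma_0$ is within $40\lambda r_0$ of $\Ce$;
\item[(3)] $\frac12\le\hat F(z)F(0)/F(z)\le\frac32$ for every $z\in\Zs$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Accuracy of the means.} By Markov's inequality, a sample from $\mu_z$ satisfies $|\xi-b(z)|\le r_0/3$ with probability at least $\frac{17}{18}$. By Hoeffding's inequality, more than half of the $k_1$ samples do so, except with probability $e^{-k_1/3}$. In that case an admissible value for $\hat b(z)$ exists. Since two majorities intersect, every admissible value satisfies $|\hat b(z)-b(z)|\le r_0$. We call such a call accurate. With probability at least $1-\delta/3$, the first $2\ell_*\overline Nk$ calls are all accurate. We work on this event.

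\emph{Number of centres.} Suppose that the calls made at level $\ell$ are accurate, and let $r=r_\ell$. By tests (a) and (b), $\Ce_\ell\subset\Gamma(3\lambda r)$. By test (c), the mutual distances in $\Ce_\ell$ exceed $10\cdot3\lambda r$. Hence $|\Ce_\ell|\le N$. Level $\ell$ uses at most $2k|\Ce_{\ell+1}|$ calls. By downward induction, there are at most $2\ell_*Nk$ calls in total, all of them accurate.

\emph{Covering.} For each $\ell<\ell_*$, fix a maximal subset $\mathcal N_\ell$ of $\Gamma_0$ with mutual distances larger than $10r_\ell$. It is deterministic and has at most $N$ points. Let $z\in\mathcal N_\ell$ and $r=r_\ell$. If some centre of $\Ce_{\ell+1}$ is within $80\lambda r$ of $z$, let $\gamma$ be the first one. Given $\Ce_{\ell+1}$, by~\eqref{eq:hit}, each of the $k$ independent points $u=\gamma+rG/\sqrt{2\lambda D}$ satisfies $|b(u)-b(z)|\le r$ with probability at least $p$. The probability that $\gamma$ exists and that none of these points does so is at most $e^{-pk}\le\delta/(3\ell_*\overline N)$. Outside an event of probability $\delta/3$, this failure occurs for no pair $(\ell,z)$.

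We now show by downward induction that every point of $\Gamma_0$ is within $40\lambda r_\ell$ of $\Ce_\ell$. This is true for $\ell=\ell_*$, since $r_{\ell_*}\ge R$. Assume it at level $\ell+1$, and let $z\in\mathcal N_\ell$ and $r=r_\ell$. By the previous paragraph, some candidate $y=\hat b(u)$ satisfies
\[
|y-z|\le|\hat b(u)-b(u)|+|b(u)-b(z)|+|b(z)-z|\le3r .
\]
This candidate passes test (a). It passes test (b), because
\[
|y-\hat b(y)|\le|\nabla A(y)|+r_0\le r_0+3(\lambda-1)r+r_0\le(3\lambda-1)r .
\]
It is therefore within $30\lambda r$ of $\Ce_\ell$, whether or not it passes test (c). Every point of $\Gamma_0$ is within $10r$ of $\mathcal N_\ell$, hence within $13r+30\lambda r\le40\lambda r$ of $\Ce_\ell$. This proves (2). Since $\Gamma_0\ne\emptyset$ by~\eqref{eq:quarter}, it also completes the proof of (1).

\emph{Weights.} Condition on $\Ce$. By~\eqref{eq:overlap}, the estimate of each ratio $F(z')/F(z)$ is unbiased, with relative variance at most $(e-1)/(100T)$. A product of at most $T$ of these independent estimates has relative variance at most $e^{1/50}-1<\frac1{24}$. Its relative error therefore exceeds $\frac12$ with probability at most $\frac16$. By Hoeffding's inequality, the same happens to the median with probability at most $e^{-2k_2/9}\le\delta/(3|\Zs|)$. A union bound gives (3), outside an event of probability $\delta/3$.
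\end{proof}

\subsection{Conclusion}

We work on the event of Lemma~\ref{lem:construction}. The exploration uses at most $2\ell_*Nkk_1$ window samples, and the weights use at most $100T^2Nk_2$. Since $\ell_*\le R$ and $\log\overline N\le200\lambda D\log(1+R)$, this gives the stated cost.

\emph{Proof of (i).} Let $M=\Theta\sum_{\gamma\in\Ce}F(\gamma)$. By (3) and~\eqref{eq:bias},
\begin{equation}\label{eq:masses}
M/3\le\omega_z\le3M\qquad\text{for all }z\in\Zs .
\end{equation}
Moreover $a_\gamma\ge\Theta$ for $\gamma\in\Ce$. By (2) and the definition of $\Theta$,
\begin{equation}\label{eq:dominate}
\one_{\xi\in\Gamma_0}\le\Theta\sum_{\gamma\in\Ce}K(\gamma,\xi)\le\sum_{z\in\Zs}a_zK(z,\xi).
\end{equation}
Integrating the first inequality and using~\eqref{eq:quarter} gives $M\ge\frac14$. Also $M\le\Theta|\Ce|$, since $F\le1$. Hence
\[
\frac1w=1+\sum_{z\in\Zs}\omega_z\le7M|\Zs|\le\frac1{w_0}\le7\Theta(T+1)N^2 .
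\]
Finally, by~\eqref{eq:mixture} and~\eqref{eq:masses}, $\nu\ge\frac13wM|\Zs|\,\nu_{\rm in}\ge\frac1{21}\nu_{\rm in}$.

\emph{Proof of (ii).} Subtracting a constant, we may assume that $\mu_0(g)=0$. Then $|g|\le\osc(g)$. If $z,z'$ are consecutive points of a chain, \eqref{eq:overlap} and the Cauchy--Schwarz inequality give
\[
\bigl(\mu_{z'}(g)-\mu_z(g)\bigr)^2\le(e-1)\Var_{\mu_z}(g).
\]
Fix $\gamma\in\Ce$ and let $S_\gamma=\sum_{j=0}^T\Var_{\mu_{z_{\gamma,j}}}(g)$. Summing along the chain from the origin, we get $\mu_{z_{\gamma,j}}(g)^2\le2TS_\gamma$ for each $j$. Therefore
\[
\sum_{j=0}^T\mu_{z_{\gamma,j}}(g^2)\le\bigl(1+2T(T+1)\bigr)S_\gamma\le3T^2S_\gamma .
\]
Summing over $\gamma$ and using~\eqref{eq:masses},
\begin{equation}\label{eq:chains}
\sum_{z\in\Zs}\omega_z\mu_z(g^2)\le27T^2\sum_{z\in\Zs}\omega_z\Var_{\mu_z}(g).
\end{equation}
On the other hand, Lemma~\ref{lem:local} and~\eqref{eq:dominate} give
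\[
\mu(g^2)\le2\sum_{z\in\Zs}\omega_z\mu_z(g^2)+2\eta\osc(g)^2+8\Di_0(g).
\]
Combining this with~\eqref{eq:chains} and~\eqref{eq:mixture}, we obtain $\nu(g^2)\le81T^2\Di(g)+2w\eta\osc(g)^2$. Since $T\le3.1R\sqrt\lambda$, this proves~\eqref{eq:poincare}. \qed

\section{Lower bounds. End of the proof of Theorem~\ref{th:sharp}}\label{sec:lower}

By rescaling we assume that $L=1$, so that $\rho\ge2$. The bounds below remain valid if an evaluation reveals all the derivatives of $V$ at the chosen point.

\begin{lemma}\label{lem:hide}
Let $V_0$ be a potential with $\int e^{-V_0}<\infty$. Let $V$ be a random potential and $O$ a random subset of $\R^d$, such that $V=V_0$ near every point outside $O$, and $\int e^{-V}\ge100\int e^{-V_0}$. Assume that $\PP(x\in O)\le\kappa$ for every $x$. If an algorithm uses at most $Q$ evaluations and samples within $\frac14$ in total variation for every realization of $V$, then $Q+1\ge1/(2\kappa)$.
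\end{lemma}

\begin{proof}
The Gibbs measure of $V$ gives mass at least $0.99$ to $O$. The output thus lies in $O$ with probability at least $\frac12$. Run the algorithm on $V_0$ with the same random choices. Its evaluation points and its output are then independent of $O$. With probability at least $1-(Q+1)\kappa$, none of them lies in $O$. On this event the two runs coincide, and the output of the run on $V$ is not in $O$.
\end{proof}

\subsection{The price of finding the reaction coordinate}

Let $v$ be uniform on the unit sphere. Write $s=v\cdot x$ and $y=x-sv$, and set
\[
\theta=\frac1{4\sqrt\rho},\qquad a=\sqrt{d/\rho},\qquad t_*=20\sqrt d,\qquad
f(x)=s-\theta\sqrt{|y|^2+a^2}.
\]
Let $h_0$ vanish on $(-\infty,0]$, with $h_0'(t)=\min(t,t_*)$ for $t\ge0$. Let $h$ be its convolution with a smooth probability density supported in $[0,\theta a]$. Then $h=0$ on $(-\infty,0]$, $0\le h'\le t_*$, $0\le h''\le1$, and $h(t)\ge h_0(t-\theta a)$. Define
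\[
V_0(x)=\rho|x|^2,\qquad V=V_0-(2\rho+\tfrac12)\,h\circ f,\qquad O=\{f\ge0\}.
\]

\emph{Curvature.} Let $P_v$ be the projection on $v$. We have $-(\theta/a)I\preceq\nabla^2f\preceq0$. By Young's inequality,
\[
\nabla f\,\nabla f^{\top}\preceq\Bigl(1+\frac1{4\rho+1}\Bigr)P_v+(4\rho+2)\theta^2(I-P_v).
\]
Since $(2\rho+\frac12)(4\rho+2)\theta^2\le\rho$ and $t_*\theta/a=5$, it follows that
\[
\rho(I-P_v)-P_v\preceq\nabla^2V\preceq\bigl(2\rho+5(2\rho+\tfrac12)\bigr)I\preceq14\rho I .
\]
Thus~\eqref{eq:hidden} holds for every projection $P$ of rank $m$ whose range contains $v$.

\emph{Second moment.} We have $|\nabla(V-V_0)|\le3\rho t_*$, hence $x\cdot\nabla V\ge\rho|x|^2-\frac94\rho t_*^2$. Integration by parts gives $\int x\cdot\nabla V\,d\mu=d$, so $\int|x|^2d\mu\le901d$. Therefore $V\in\mathcal V$ if $C_0\ge901$.

\emph{Mass of the hidden well.} Let $|y|\le a$ and $10\sqrt d\le s\le20\sqrt d$. Then $f-\theta a\ge s-3\theta a\ge0$, and
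\[
V-\rho|y|^2\le\rho s^2-(\rho+\tfrac14)(s-3\theta a)^2\le-\frac{s^2}4+2s\sqrt d\le-5d .
\]
Under the Gaussian law proportional to $e^{-\rho|y|^2}$, the event $|y|\le a$ has probability at least $\frac12$. Consequently
\[
\frac{\int e^{-V}}{\int e^{-V_0}}\ge\frac12\cdot10\sqrt d\,e^{5d}\sqrt{\rho/\pi}\ge100 .
\]

\emph{Probability of detection.} If $x\in O$, then $x\ne0$ and $v\cdot x\ge|x|\,\theta/\sqrt{1+\theta^2}\ge|x|/\sqrt{17\rho}$. For a unit vector $u$ and $0\le t<1$, one has $\PP(v\cdot u\ge t)\le e^{-dt^2/2}$, see~\cite[Lemma 2.2]{Ba}. Lemma~\ref{lem:hide} then gives
\begin{equation}\label{eq:lower1}
Q+1\ge\tfrac12\,e^{d/(34\rho)} .
\end{equation}

\subsection{The price of exploring a known reaction coordinate}

Write $x=(z,y)\in\R^m\times\R^{d-m}$, and let $P$ be the projection on the first factor. Set $R_1=R_0/4$, $\chi=R_1/\sqrt m$ and $r=R_1/\sqrt\chi$, so that $r^2=m\chi$. The number $\chi$ is large when $C_0$ is large.

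Let $\psi\ge0$ be a smooth function on $\R^m$, compactly supported in the open unit ball, with $\|\nabla^2\psi\|\le1$ and $\psi\ge c_1$ on the ball of radius $\frac12$. A smooth function of $|z|^2$ achieves this with a universal $c_1>0$. Take a maximal family of points in the ball of radius $R_1$ with mutual distances larger than $2r$. It has at least $(R_1/2r)^m=(\sqrt\chi/2)^m$ elements. Let $z_*$ be uniform in this family, and define
\[
V_0=\frac{m|z|^2}{2R_1^2}+\frac{\rho|y|^2}2,\qquad V=V_0-r^2\psi\Bigl(\frac{z-z_*}r\Bigr),\qquad O=\{|z-z_*|<r\}.
\]
Then~\eqref{eq:hidden} holds. Moreover $|z|\le2R_1$ on $O$, and outside $O$ the Gibbs density of $V$ is at most that of $V_0$. Hence $\int|x|^2d\mu\le5R_1^2+d\le R_0^2$, and $V\in\mathcal V$.

The ball with centre $z_*$ and radius $r/2$ contains a cube of side $r/\sqrt m$, on which $|z|\le\frac32R_1$. Therefore, for large $\chi$,
\[
\frac{\int e^{-V}}{\int e^{-V_0}}\ge e^{c_1r^2-9m/8}\Bigl(\frac{r}{\sqrt{2\pi}R_1}\Bigr)^m\ge\Bigl(\frac{e^{c_1\chi}}{8\sqrt\chi}\Bigr)^m\ge100 .
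\]
The possible sets $O$ are disjoint, so Lemma~\ref{lem:hide} gives
\begin{equation}\label{eq:lower2}
Q+1\ge Q_{\rm known}+1\ge\tfrac12(\sqrt\chi/2)^m,\qquad\chi^2=\frac{R_0^2}{16m}.
\end{equation}
For $C_0$ large, \eqref{eq:lower1} and~\eqref{eq:lower2} give the lower bounds of Theorem~\ref{th:sharp}. \qed

\section{The SPDE case}\label{sec:SPDE}

Consider the stochastic Allen--Cahn equation on $(0,1)$, with Dirichlet boundary conditions. It is the overdamped Langevin dynamics in $L^2(0,1)$ for the energy
\[
V(u)=\beta\int_0^1\Bigl(\frac12|u'|^2+\frac a4(u^2-1)^2\Bigr),\qquad\beta\ge1 .
\]
The SPDE results of~\cite{BB} are proved under a condition which makes the energy convex. Here we take $a>\pi^2$, so that there are two wells and the transition time grows exponentially with $\beta$~\cite{BG}. We restrict $V$ to the span of the first $d$ sine functions, equipped with the $L^2$ norm, and we set $\xi(u)=\sqrt{2\beta a}\,u$. The construction is thus not told which modes are slow.

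\begin{theo}
Let $\delta,\varepsilon\in(0,\frac12)$. For every $d$, with probability at least $1-\delta$, the construction of Section~\ref{sec:construction} uses at most $(a\beta)^{C\sqrt a}\log^2(2/\delta)$ window samples and returns a bias such that:
\begin{itemize}
\item the biased measure $\nu$ satisfies a Poincar\'e inequality with constant $Ca^{3/2}$;
\item $\mu\le(a\beta)^{C\sqrt a}\,\nu$.
\end{itemize}
Moreover, $\mu$ can be sampled within $\varepsilon$ with $(a\beta)^{C\sqrt a}\log^2(2/\varepsilon)$ window samples.
\end{theo}

\begin{proof}
The $j$-th eigenvalue of $\nabla^2V$ is at least $\beta(\pi^2j^2-a)$. Section~\ref{sec:ex1} applies with $L=\beta a$, $C_P=1/(\beta a)$ and $D=\sqrt a$, since
\[
\sum_{j\ge1}\frac{2a}{\pi^2j^2+a}\le\int_0^\infty\frac{2a\,dt}{\pi^2t^2+a}=\sqrt a .
\]
It remains to find a radius $R$, independent of $d$, for which $\eta=0$.

Let $\tilde V$ be the energy as a function of $x=\xi(u)$, and let $\alpha=\pi^2/(2a)$. For real numbers $s,s'$ one has $(s^3-s'^3)(s-s')-(s-s')^2\ge\frac14(s-s')^4-(s-s')^2\ge-1$. Hence
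\[
\bigl(\nabla\tilde V(x)-\nabla\tilde V(x')\bigr)\cdot(x-x')\ge\alpha|x-x'|^2-\beta a .
\]
Run the stationary overdamped dynamics of the windows $\mu_z$ and $\mu_0$, in the variable $x$, with the same noise, and let $\Delta_t$ be their difference. Since $V$ is even, $b(0)=0$ and $\E\Delta_t=b(z)$. Therefore
\[
\frac12\frac d{dt}\E|\Delta_t|^2\le-(1+\alpha)|b(z)|^2+\beta a+z\cdot b(z).
\]
As $\E|\Delta_t|^2\ge0$ for all $t$, the right-hand side is nonnegative. If $|z-b(z)|\le r_0$, this gives $\alpha|b(z)|^2\le\beta a+r_0|b(z)|$, and so
\[
|z|\le R:=r_0(1+1/\alpha)+\sqrt{\beta a/\alpha}.
\]
For this radius, $\eta=0$, $R\ge2r_0$ and $R^2\le C(a^{5/2}+a^2\beta)$. The statements follow from Theorem~\ref{th:main}, Proposition~\ref{propo:N}, and Corollaries~\ref{cor:sampling} and~\ref{cor:mse}.
\end{proof}

\appendix

\section{Cost of the window samples}

Consider the settings of Theorems~\ref{th:simple} and~\ref{th:sharp}, with $\Lambda=14\rho$ in the second case, and with $\xi$ and $R$ chosen as in Section~\ref{sec:results}.

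\begin{lemma}\label{lem:cost}
Suppose that the procedure of Corollary~\ref{cor:sampling} is interrupted after $\mathsf B\ge2$ window samples. It can be simulated, up to an additional error $2\varepsilon$ in total variation, with at most $\mathsf B\bigl(dR\,\frac\Lambda L\log\frac{\mathsf B}\varepsilon\bigr)^C$ evaluations of $V$ and $\nabla V$.
\end{lemma}

\begin{proof}
In this proof, ``polynomial'' means polynomial in $d$, $R$, $\Lambda/L$ and $\log(\mathsf B/\varepsilon)$.

We use the following result of~\cite{DCWY}. Let $W$ be a potential on $\R^d$ with $LI\preceq\nabla^2W\preceq\Lambda'I$ and with minimizer $x_*$. The Metropolis-adjusted Langevin algorithm, started from the Gaussian law with mean $x_*$ and covariance $I/\Lambda'$, reaches total variation error $\varepsilon'$ after a number of steps which is polynomial in $d$, $\Lambda'/L$ and $\log(1/\varepsilon')$.

The windows satisfy these conditions with $\Lambda'=\Lambda+2L$. An error $\varepsilon'/\sqrt{\Lambda'}$ on $x_*$ changes the initial law by at most $\varepsilon'$. For the window $\mu_z$, gradient descent from the origin reaches this accuracy after a number of steps which is polynomial in $\Lambda'/L$, $\log(1/\varepsilon')$ and $\log(2+|z|+|\nabla V(0)|/\sqrt L)$. With $\varepsilon'=\varepsilon/(2\mathsf B)$, the approximate samples can be coupled with exact ones so that they all agree with probability at least $1-\varepsilon$. It remains to bound the last logarithm.

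Integration by parts gives $\mu(|\nabla V|^2)\le d\Lambda$. The ball $\{|x|\le R/\sqrt L\}$ has mass larger than $\frac12$, so it contains a point where $|\nabla V|^2\le2d\Lambda$. Hence $|\nabla V(0)|/\sqrt L$ is polynomially bounded. By strong convexity of the window at the origin, so is $|b(0)|$.

The centres used in the construction of the bias have polynomially bounded expected norm. Along the chain $\Pi$, the inequality $\mu_z(|\xi|)\le|b(0)|+2|z|+\sqrt D$ shows that the centre used at step $j$ has expected norm at most $3^j$ times a polynomial. The length of each trial is polynomial. By Markov's inequality and a union bound, with probability at least $1-\varepsilon$, the quantity $\log(2+|z|)$ is polynomially bounded for all the centres $z$ that are used. We interrupt the procedure if this bound is violated.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBCG} D.~Bakry, F.~Barthe, P.~Cattiaux, and A.~Guillin. A simple proof of the Poincar\'e inequality for a large class of probability measures including the log-concave case. \emph{Electron. Commun. Probab.}, 13, 2008.

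\bibitem{Ba} K.~Ball. An elementary introduction to modern convex geometry. In \emph{Flavors of Geometry}, MSRI Publ. 31. Cambridge University Press, 1997.

\bibitem{BGLS} Z.~Belkacemi, P.~Gkeka, T.~Leli\`evre, and G.~Stoltz. Chasing collective variables using autoencoders and biased trajectories. \emph{J. Chem. Theory Comput.}, 18, 2022.

\bibitem{BB} M.~Bena\"im and C.-E.~Br\'ehier. Convergence analysis of Adaptive Biasing Potential methods for diffusion processes. arXiv:1707.04880.

\bibitem{BG} N.~Berglund and B.~Gentz. Sharp estimates for metastable lifetimes in parabolic SPDEs: Kramers' law and beyond. \emph{Electron. J. Probab.}, 18, 2013.

\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.}, 22, 1976.

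\bibitem{DP} E.~Darve and A.~Pohorille. Calculating free energies using average force. \emph{J. Chem. Phys.}, 115, 2001.

\bibitem{DCWY} R.~Dwivedi, Y.~Chen, M.~J.~Wainwright, and B.~Yu. Log-concave sampling: Metropolis--Hastings algorithms are fast. \emph{J. Mach. Learn. Res.}, 20, 2019.

\bibitem{ELM} V.~Ehrlacher, T.~Leli\`evre, and P.~Monmarch\'e. Adaptive force biasing algorithms: new convergence results and tensor approximations of the bias. \emph{Ann. Appl. Probab.}, 32, 2022.

\bibitem{El} R.~Eldan. Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations. \emph{Geom. Funct. Anal.}, 28, 2018.

\bibitem{EW} R.~S.~Ellis and K.~Wang. Limit theorems for the empirical vector of the Curie--Weiss--Potts model. \emph{Stochastic Process. Appl.}, 35, 1990.

\bibitem{GLR} R.~Ge, H.~Lee, and A.~Risteski. Beyond log-concavity: provable guarantees for sampling multi-modal distributions using simulated tempering Langevin Monte Carlo. In \emph{Advances in Neural Information Processing Systems}, 2018.

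\bibitem{HZ} Y.~He and C.~Zhang. On the query complexity of sampling from non-log-concave distributions. In \emph{Conference on Learning Theory}, 2025.

\bibitem{KLR} F.~Koehler, H.~Lee, and A.~Risteski. Sampling approximately low-rank Ising models: MCMC meets variational methods. In \emph{Conference on Learning Theory}, 2022.

\bibitem{LP} A.~Laio and M.~Parrinello. Escaping free-energy minima. \emph{Proc. Natl. Acad. Sci. USA}, 99, 2002.

\bibitem{LSW} H.~Lee, M.~Santana-Gijzen, and J.~Weare. Sampling with collective variables: relative error analysis for umbrella sampling under general conditions. arXiv:2610.18717.

\bibitem{LST} Y.~T.~Lee, R.~Shen, and K.~Tian. Structured logconcave sampling with a restricted Gaussian oracle. In \emph{Conference on Learning Theory}, 2021.

\bibitem{LLM} T.~Leli\`evre, X.~Lin, and P.~Monmarch\'e. Convergence rates for an Adaptive Biasing Potential scheme from a Wasserstein optimization perspective. arXiv:2501.17979.

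\bibitem{LRS08} T.~Leli\`evre, M.~Rousset, and G.~Stoltz. Long-time convergence of an adaptive biasing force method. \emph{Nonlinearity}, 21, 2008.

\bibitem{LRS10} T.~Leli\`evre, M.~Rousset, and G.~Stoltz. \emph{Free Energy Computations: A Mathematical Perspective}. Imperial College Press, 2010.

\bibitem{Ma} Y.-A.~Ma, Y.~Chen, C.~Jin, N.~Flammarion, and M.~I.~Jordan. Sampling can be faster than optimization. \emph{Proc. Natl. Acad. Sci. USA}, 116, 2019.

\bibitem{MR} N.~Madras and D.~Randall. Markov chain decomposition for convergence rate analysis. \emph{Ann. Appl. Probab.}, 12, 2002.

\bibitem{MV} L.~Maragliano and E.~Vanden-Eijnden. A temperature accelerated method for sampling free energy and determining reaction pathways in rare events simulations. \emph{Chem. Phys. Lett.}, 426, 2006.

\bibitem{NY} A.~S.~Nemirovsky and D.~B.~Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.

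\bibitem{SYKD} N.~E.~Strand, S.~Yang, Y.~Khoo, and A.~R.~Dinner. Adaptive tensor train metadynamics for high-dimensional free energy exploration. arXiv:2603.13549.

\bibitem{Te} R.~Temam. \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}. Springer, second edition, 1997.

\bibitem{TV} G.~M.~Torrie and J.~P.~Valleau. Nonphysical sampling distributions in Monte Carlo free-energy estimation: umbrella sampling. \emph{J. Comput. Phys.}, 23, 1977.

\end{thebibliography}

\end{document}
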